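\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\cH{\mathcal H}
\newcommand\cV{\mathcal V}
\newcommand\cF{\mathcal F}
\newcommand\cZ{\mathcal Z}
\newcommand\eps{\varepsilon}
\newcommand\Gr{\operatorname{Gr}}

\begin{document}
\title[Zero loci via the canonical extension]
{Zero loci of admissible normal functions via the canonical extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brosnan and Pearlstein that an
admissible normal function with torsion singularities has an algebraic zero
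locus. The proof needs no hypothesis on the singularities. That generality is
known, by arguments which rest on the $\mathrm{SL}_2$-orbit theorem for mixed
Hodge structures in several variables. Here the orbit theorem is replaced by
an induction in a Grassmannian.
\end{abstract}
\maketitle

\section{Introduction}

Let $\cH$ be a polarized variation of integral Hodge structure of weight $-1$
on a complex manifold $S$, with $\cH_\Z$ torsion free. The points of the
intermediate Jacobian $J(\cH_s)$ classify extensions of $\Z(0)$ by $\cH_s$. A
normal function $\nu$, that is, a horizontal holomorphic section of $J(\cH)$,
therefore amounts to an extension of variations of mixed Hodge structure
\begin{equation}\label{eq:ext}
  0\to\cH\to\cV\xrightarrow{\ \eps\ }\Z(0)\to 0 .
\end{equation}
It is called admissible \cite{SaitoANF} when $\cV$ is admissible in the sense
of \cite{SZ,K}. Its zero locus $\cZ$ is a closed analytic subset of $S$, and
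Green and Griffiths predicted more:

\begin{conjecture}\label{conj}
If $S$ is a smooth algebraic variety and $\nu$ is admissible, then $\cZ$ is
Zariski closed in $S$.
\end{conjecture}

Brosnan and Pearlstein treated curves in \cite{BP1}. To state the main result
of their sequel \cite{BP2}, let $\bar S$ be a smooth compactification of $S$
whose boundary $D$ is a normal crossing divisor. The singularity of $\nu$ at
$p\in D$ is the class of \eqref{eq:ext} in
$\varinjlim_{U\ni p}H^1(U\cap S,\cH_\Z)$.

\begin{theorem}\label{thm:BP}
Conjecture \ref{conj} holds when $D$ is smooth and, more generally, when the
singularity of $\nu$ at each point of $D$ is torsion.
\end{theorem}

In this paper we give a new proof of the following stronger statement.

\begin{theorem}\label{thm:main}
Let $D$ be a normal crossing divisor in a complex manifold $\bar S$, and let
$\nu$ be a normal function on $S=\bar S-D$ which is admissible relative to
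$\bar S$. Then the closure of $\cZ$ in $\bar S$ is analytic. Consequently
Conjecture \ref{conj} and Theorem \ref{thm:BP} hold.
\end{theorem}

For smooth $D$, the argument of \cite{BP2} uses the mixed
$\mathrm{SL}_2$-orbit theorem of \cite{P2}, and Saito \cite{SaitoH} found
another argument by direct norm estimates. For torsion singularities,
\cite{BP2} postpones one step, which depends on the several variable mixed
$\mathrm{SL}_2$-orbit theorem of Kato, Nakayama and Usui \cite{KNU1}. Theorem
\ref{thm:main} was later proved in \cite{BP3}, \cite{Sch2} and \cite{KNU2},
and Conjecture \ref{conj} was reproved by o-minimal methods in \cite{BBKT}.
Each of these four proofs relies on \cite{KNU1}.

The role of that theorem is as follows. Every fiber of $\cV$ contains a unique
real vector $v\in F^0$ with $\eps(v)=1$. It spans the $0$-eigenspace of
Deligne's grading of the weight filtration, and $\nu$ vanishes exactly where
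$v$ is integral. The orbit theorem serves to bound $v$ in a \emph{flat} frame
near $D$, so that only finitely many integral vectors need to be considered.
We prove a different bound, which turns out to be much easier.

\begin{lemma}\label{lem:intro}
Near a point of $D$ where the local monodromy is unipotent, $v$ is a bounded
section of Deligne's canonical extension of $\cV$.
\end{lemma}

This suffices because of an elementary observation of Schnell \cite{Sch1}: for
\emph{integral} vectors, a bound in the canonical extension implies a bound in
the flat frame. Lemma \ref{lem:intro} in turn says only that $\bar F^0\cV$ and
$F^0\cH$ remain transverse in the limit. We prove this by induction on the
number of monodromy logarithms, with no series expansions or estimates for the
Hodge metric.

The results from Hodge theory which we quote are stated in \S 2. They are the
extension of the Hodge filtration across $D$, the nilpotent orbit theorem, the
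limit mixed Hodge structure of a \emph{pure} nilpotent orbit, and its
$\delta$-splitting. These foundations, which go back to Schmid's orbit
theorems for pure variations, are also presupposed by the four proofs above.
No result of \cite{BP2} or of those proofs is used.

\begin{remark}
What appears to be new is the proof of Lemma \ref{lem:key} and its combination
with Schnell's observation. The other ideas have the following sources.
Viewing the grading in the canonical extension goes back to \cite{KP}. For
smooth $D$ its convergence there is derived from the $\mathrm{SL}_2$-orbit
theorem in \cite[Theorem 4.15]{P2} and \cite[\S 3]{BP2}. The pure analogue of
the limit in Lemma \ref{lem:key} is the conjugate of the reduced limit
filtration, which Hayama and Pearlstein \cite[\S 6]{HP} study using the
several variable $\mathrm{SL}_2$-orbit theorem; they also discuss the mixed
case. Dividing by the smallest variable and then freezing it is a device from
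\cite[\S 4]{CKS}. Lemma \ref{lem:lattice} is from \cite{Sch1}, with a
condensed proof, and the equations in Lemma \ref{lem:equations} are a variant
of those in \cite{Sch1,Sch2,BP3}.
\end{remark}

\section{Preliminary Results}

\subsection{Gradings and splittings}
Let $(F,M)$ be a real mixed Hodge structure on $V=V_\R\otimes\C$, with Deligne
bigrading $V=\bigoplus I^{p,q}$. We shall mostly need the first index, so we
put
\[
  V^p=\bigoplus_q I^{p,q},\qquad V^{<p}=\bigoplus_{a<p}V^a,
\]
and so on. Thus $F^p=V^{\ge p}$. If $(F,M)$ is split over $\R$, meaning that
$\overline{I^{p,q}}=I^{q,p}$, then $\bar F^0=\bigoplus_{q\ge0}I^{p,q}$ is also
a graded subspace of $\bigoplus V^p$.

In general, by \cite[Proposition 2.20]{CKS}, there is a functorial real
endomorphism $\delta$ which lowers both indices of the bigrading, commutes
with the $(-1,-1)$-morphisms, and has the property that
$(\hat F,M)=(e^{-i\delta}F,M)$ is split over $\R$, with bigrading
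$e^{-i\delta}I^{p,q}$. This is the \emph{$\delta$-splitting} of $(F,M)$.

\subsection{Admissible nilpotent orbits}
Fix a nonzero real linear form $\eps$ on $V$ and a real symplectic form $Q$ on
$H=\ker\eps$. A \emph{lift} is a vector $v\in V$ with $\eps(v)=1$. Given
endomorphisms $N_1,\dots,N_r$ and $z\in\C^r$, we write $N(z)=\sum z_jN_j$ and
$z=x+iy$.

\begin{definition}\label{def:orbit}
An \emph{admissible orbit} $(N_1,\dots,N_r;F)$, with $r\ge0$, consists of
commuting real nilpotent maps $N_j\colon V\to H\subset V$ which are
infinitesimal isometries of $Q$ on $H$, and a decreasing filtration $F$ of
$V$, such that
\begin{itemize}
\item[(a)] $\eps(F^0)=\C$, $\eps(F^1)=0$ and $N_jF^p\subset F^{p-1}$;
\item[(b)] $e^{N(z)}F\cap H$ is a Hodge structure of weight $-1$ polarized by
$Q$ whenever all $y_j$ are large;
\item[(c)] $N(a)V=N(a)H$ for all $a\in\Q_{\ge0}^r$.
\end{itemize}
\end{definition}

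The restriction of these data to $H$ is a pure nilpotent orbit, to which the
following classical results apply.

\begin{theorem}\label{thm:pure}
{\rm (i) \cite[Theorem 6.16]{Schmid}, \cite[Theorem 3.3]{CK1}.} The monodromy
weight filtration $M$ of $N(a)|_H$, centered at $-1$, is the same for all
$a\in\R^r_{>0}$, and $(F\cap H,M)$ is a mixed Hodge structure polarized by
each such $N(a)$. In particular each $N_j|_H$ is a $(-1,-1)$-morphism.

{\rm (ii) \cite[Lemma 3.12]{CKS}.} If $(\hat F_H,M)$ is its
$\delta$-splitting, then $e^{iN(a)}\hat F_H$ is a Hodge structure of weight
$-1$ polarized by $Q$ for every $a\in\R^r_{>0}$.
\end{theorem}

The next lemma is a special case of results of Kashiwara \cite{K}. For
extensions of $\R(0)$ it has a short direct proof.

\begin{lemma}\label{lem:lmhs}
The filtration $M$ has an extension to $V$, depending only on the $N_j$, such
that $(F,M)$ is a mixed Hodge structure, $\eps\colon V\to\R(0)$ is a morphism,
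and each $N_j$ is a $(-1,-1)$-morphism.
\end{lemma}

\begin{proof}
Let $N=\sum N_j$. By the definition of $M$, the kernel of $N|_H$ lies in
$M_{-1}H$ and $N^2$ is injective on $\Gr^M_kH$ for $k\ge1$. By (c) there is a
real lift $e$ with $Ne=0$, and it is unique modulo $M_{-1}H$. Put $M_kV=M_kH$
for $k<0$ and $M_kV=M_kH\oplus\C e$ for $k\ge0$.

Let $a\in\Q^r_{>0}$ be so close to $(1,\dots,1)$ that $NN(a)$ is injective on
$\Gr^M_kH$ for $k\ge1$. By (c), $N(a)e=N(a)h$ for some $h\in H$. Then
$NN(a)h=0$, so $h\in M_0H$ and $N(a)e\in M_{-2}H$. Such vectors $a$ span
$\Q^r$. Hence $N_je\in M_{-2}H$, and $N_jM_kV\subset M_{k-2}V$ for all $j,k$.

Next take a lift $\sigma\in F^0$. By (c) and strictness,
$N\sigma\in F^{-1}\cap NH=N(F^0\cap H)$, so we may arrange that $N\sigma=0$.
Then $\sigma\equiv e$ modulo $M_{-1}H$. The decomposition $V=H\oplus\C\sigma$
is therefore compatible with both $F$ and $M$, and it induces a real
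decomposition $\Gr^MV=\Gr^MH\oplus\R(0)$.
\end{proof}

From now on $V^p$ refers to this mixed Hodge structure. We have
\[
  N_jV^p\subset V^{p-1},\qquad V^p\subset H\quad\text{for }p\ne0 .
\]
Let $\hat F=e^{-i\delta}F$ be its $\delta$-splitting. By functoriality
$\hat F\cap H=\hat F_H$, and $e^{N(x)}$ is a real isometry of $Q$. Theorem
\ref{thm:pure}(ii) thus shows that $(N_1,\dots,N_r;\hat F)$ is an admissible
orbit, and that
\begin{equation}\label{eq:split}
  \text{condition (b) holds for $\hat F$ as soon as all $y_j>0$.}
\end{equation}

\subsection{Local normal form}\label{ss:local}
Let $\bar S=\Delta^n$ and $S=\Delta^{*r}\times\Delta^{n-r}$, and let
\eqref{eq:ext} be admissible with unipotent monodromies
$e^{N_1},\dots,e^{N_r}$. Let $V_\Z\subset V$ be the lattice in the space of
multivalued flat sections. We say that $z\in\C^r$ \emph{lies over} $s\in S$ if
$s_j=e^{2\pi iz_j}$ for $j\le r$, and write $\cF(z,s)$ for the corresponding
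Hodge filtration on $V$.

The filtration $\psi(s)=e^{-N(z)}\cF(z,s)$ depends only on $s$. By
admissibility it extends holomorphically to $\Delta^n$, with
$\eps(\psi^0)=\C$ and $\eps(\psi^1)=0$ everywhere
\cite[Proposition 1.11.3]{K}. Put $F=\psi(0)$. Horizontality says that
$N_j+2\pi is_j\,\partial/\partial s_j$ carries sections of $\psi^p$ to
sections of $\psi^{p-1}$. Hence
\begin{equation}\label{eq:horiz}
  N_j\psi^p(s)\subset\psi^{p-1}(s)\qquad\text{when }s_j=0 .
\end{equation}

The data $(N_1,\dots,N_r;F)$ form an admissible orbit. We have just checked
(a), and (b) is part of the nilpotent orbit theorem
\cite[Theorem 4.12]{Schmid} for $\cH$. For (c) we may take $a$ integral.
Admissibility along the curve
$t\mapsto\frac12(t^{a_1},\dots,t^{a_r},0,\dots,0)$ provides a relative weight
filtration $M'$ for $N(a)$. Then $M'_0$ contains a lift $e$, and
$N(a)e\in M'_{-2}\cap H\subset N(a)H$, which gives (c).

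The automorphisms $g$ of $V$ with $(g-1)V^p\subset V^{<p}$ for all $p$ form a
group, which $g\mapsto gF$ identifies with an open cell of the flag variety.
After shrinking the polydisk we can therefore write
\begin{equation}\label{eq:lnf}
  \cF(z,s)=e^{N(z)}g(s)F,\qquad g(0)=1,
\end{equation}
with $g$ a holomorphic map to this group. This is the normal form of
\cite{CK2,P1}. The following property is also known; compare
\cite[Theorem 6.5]{HP}.

\begin{lemma}\label{lem:gamma}
The automorphism $\gamma(s)=e^{2iN(y)}g(s)e^{-2iN(y)}$ tends to $1$ as
$s\to0$ in $S$.
\end{lemma}

\begin{proof}
The operator $g^{-1}N_jg-N_j$ maps $V^p$ into $V^{\le p-2}$. When $s_j=0$ it
also maps $V^p$ into $F^{p-1}$, by \eqref{eq:horiz}, and so it vanishes. Thus
$N_j$ commutes with the Taylor coefficient in $g$ of every monomial not
divisible by $s_j$. Sort the monomials according to which of $s_1,\dots,s_r$
they contain. This gives
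\[
  g(s)=\sum_{J\subset\{1,\dots,r\}}g_J(s)\prod_{j\in J}s_j ,
\]
where $g_J$ is holomorphic and commutes with $N_j$ for $j\notin J$.
Conjugation by $e^{2iN(y)}$ fixes $g_\emptyset$, which tends to $1$. The
conjugate of any other term is $O(\prod_{j\in J}y_j^Ce^{-2\pi y_j})$ for a
constant $C$.
\end{proof}

\section{Limit Gradings}

We begin with nilpotent orbits. Limits of subspaces are taken in the
Grassmannian, which is compact.

\begin{lemma}\label{lem:key}
Let $(N_1,\dots,N_r;F)$ be an admissible orbit. Let $y(m)\in\R^r$ be a
sequence with $y_j(m)\to\infty$ for every $j$, and suppose that
\[
  L=\lim_{m\to\infty}e^{-2iN(y(m))}\bar F^0
\]
exists. Then $L=V^{<0}\oplus\C w$ for some lift $w\in V^0$. In particular,
$L$ is a complement to $F^0\cap H$ in $V$.
\end{lemma}

\begin{proof}
We use induction on $r$. If $r=0$, then $(F,M)$ is the direct sum of $\R(0)$
and a pure structure of weight $-1$, and the assertion about $L=\bar F^0$ is
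the Hodge decomposition. Let $r>0$.

\smallskip
\emph{Step 1: We may assume that $(F,M)$ is split over $\R$.}
Since $\delta V^{\le0}\subset V^{<0}$, the maps $e^{\pm i\delta}$ preserve
every subspace between $V^{<0}$ and $V^{\le0}$. So the subspaces of the form
$V^{<0}\oplus\C w$, with $w$ a lift of degree $0$, are the same for $F$ and
for $\hat F$, and $e^{-i\delta}$ preserves each of them. As $\delta$ is real
and commutes with the $N_j$, we have $L=e^{-i\delta}\hat L$, where $\hat L$ is
the corresponding limit for $\hat F$. It is therefore enough to treat
$\hat F$.

\smallskip
\emph{Step 2: Divide by the smallest variable.}
Put $P=F^0\cap H$, $t_m=\min_jy_j(m)$ and $y'(m)=y(m)/t_m$. After passing to
a subsequence, there is a \emph{proper} subset $J\subset\{1,\dots,r\}$ such
that $y'_j(m)\to\infty$ for $j\in J$, while $y'_j(m)$ converges in
$[1,\infty)$ for $j\notin J$. Write
\[
  A_m=\sum_{j\in J}y'_j(m)N_j,\qquad B_m=\sum_{j\notin J}y'_j(m)N_j,\qquad
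  B=\lim B_m .
\]
By \eqref{eq:split}, the filtration $G=e^{iB}F$ and the $N_j$ with $j\in J$
form an admissible orbit in fewer variables. By induction, along a further
subsequence $e^{-2iA_m}\bar G^0$ converges to a complement $L'$ of
$G^0\cap H=e^{iB}P$. Therefore
\[
  L_m:=e^{-2iN(y'(m))}\bar F^0=e^{iB-2iB_m}\,e^{-2iA_m}\bar G^0
  \longrightarrow e^{-iB}L',
\]
and this limit is a complement of $P$.

Choose a lift $\sigma\in V^0$ and put $E=V^{<0}\oplus\C\sigma$, so that
$V=E\oplus P$. We have shown that, for large $m$, the subspace $L_m$ is the
graph of a linear map $\phi_m\colon E\to P$, and that $\phi_m$ converges to
some $\phi$.

\smallskip
\emph{Step 3: Scale back.}
Let $\tau_m$ act on $V^p$ as multiplication by $t_m^{-p}$. Then
$\tau_mN_j\tau_m^{-1}=t_mN_j$. Moreover $\tau_m$ preserves $E$ and $P$, and it
preserves $\bar F^0$ because $(F,M)$ is split. Hence
\[
  e^{-2iN(y(m))}\bar F^0=\tau_mL_m
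  =\text{the graph of }\tau_m\phi_m\tau_m^{-1}.
\]
Conjugation by $\tau_m$ multiplies the block of $\phi_m$ from degree $a$ to
degree $b$ by $t_m^{a-b}$. Now $E$ lies in degrees $a\le0$, $P$ lies in
degrees $b\ge0$, and $t_m\to\infty$. So the block with $a=b=0$ converges and
all other blocks tend to zero. It follows that $L=V^{<0}\oplus\C w$, where $w$
is the degree $0$ component of $\sigma+\phi(\sigma)$.
\end{proof}

Now return to the variation of \S\ref{ss:local}. Since $\cH$ has weight $-1$,
the map $H_\R\to H/(\cF^0(z,s)\cap H)$ is bijective. Hence $\cF^0(z,s)$
contains exactly one real lift $v(z,s)$. In the standard frame of the
canonical extension this section is given by
\[
  u(s)=e^{-N(z)}v(z,s),
\]
which does not depend on the choice of $z$ over $s$. The next result contains
Lemma \ref{lem:intro}.

\begin{theorem}\label{thm:limit}
Every sequence in $S$ which tends to $0$ has a subsequence along which $u(s)$
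converges to a lift $w\in V^0$.
\end{theorem}

\begin{proof}
The real vector $v(z,s)$ lies in both $\cF^0(z,s)$ and its conjugate. By
\eqref{eq:lnf}, this means that
\[
  u(s)\in g(s)F^0\qquad\text{and}\qquad
  u(s)\in e^{-2iN(y)}\,\overline{g(s)}\,\bar F^0
        =\overline{\gamma(s)}\,e^{-2iN(y)}\bar F^0 .
\]
The first space tends to $F^0$. By Lemmas \ref{lem:gamma} and \ref{lem:key},
the second tends along a subsequence to $V^{<0}\oplus\C w$ for a lift
$w\in V^0$. These two limits meet in $\C w$, so the lines $\C u(s)$ converge
to $\C w$. Since $\eps(u(s))=\eps(w)=1$, we get $u(s)\to w$.
\end{proof}

\section{Algebraicity of the Zero Locus}

We keep the notation of \S\ref{ss:local}. For $h\in V_\Q$, let
\[
  K(h)=\{\zeta\in\C^r\mid N(\zeta)h=0\}.
\]
This subspace is defined over $\Q$, and $e^{N(\zeta)}h$ depends only on the
class of $\zeta$ modulo $K(h)$. The first lemma involves no Hodge theory.

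\begin{lemma}[Schnell \cite{Sch1}]\label{lem:lattice}
Let $h_m$ be a sequence in a finitely generated subgroup of $V_\Q$, and let
$z(m)\in\C^r$ have bounded real parts. Suppose that $e^{-N(z(m))}h_m$ is
bounded. Then, along a subsequence, $h_m$ is equal to a constant $h$ and
$z(m)$ is bounded modulo $K(h)$.
\end{lemma}

\begin{proof}
We use induction on an integer $k$ such that every product of $k$ of the $N_j$
kills every $h_m$. If $k=0$, then $h_m=0$ and there is nothing to prove.

Otherwise, apply the inductive hypothesis to $N_1h_m,\dots,N_rh_m$ in turn.
Along a subsequence each $N_jh_m$ is a constant $e_j$, and $z(m)$ is bounded
modulo each $K(e_j)$, hence modulo their intersection. Write
$z(m)=b(m)+\zeta(m)$, with $b(m)$ bounded and $N(\zeta(m))N_jh_m=0$ for all
$j$. For $l\ge2$, the vector
\[
  N(z(m))^lh_m=N(b(m))^lh_m=N(b(m))^{l-1}\sum_jb_j(m)e_j
\]
is then bounded. Expanding the exponential, we see that
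$h_m-\sum_jz_j(m)e_j$ is bounded. Taking real parts shows that $h_m$ is
bounded, and so it equals a constant $h$ along a subsequence. Then
$N(z(m))h=\sum_jz_j(m)e_j$ is bounded as well, which is the second assertion.
\end{proof}

The extension \eqref{eq:ext} splits at $s$ exactly when $v(z,s)$ is integral.
Thus $\cZ$ is the union, over all integral lifts $h$, of the sets
\[
  \cZ_h=\{s\in S\mid h\in\cF^0(z,s)\text{ for some $z$ over $s$}\}.
\]
Call an integral lift $h$ \emph{good} if $e^{-N(c)}h\in V^0$ for some
$c\in\C^r$.

\begin{lemma}\label{lem:finite}
Near $0$, the set $\cZ$ is a finite union of sets $\cZ_h$ with $h$ good.
\end{lemma}

\begin{proof}
For $s\in\cZ$, let $h(s)=v(z,s)\in V_\Z$, where $z$ is the point over $s$ with
real parts in $[0,1)$. Then $s\in\cZ_{h(s)}$. If the lemma fails, there are
points $s(m)\to0$ of $\cZ$ such that $h_m=h(s(m))$ is not one of the finitely
many good lifts of norm at most $m$.

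By Theorem \ref{thm:limit}, we may assume that $u(s(m))=e^{-N(z(m))}h_m$
converges to some $w\in V^0$. By Lemma \ref{lem:lattice}, we may also assume
that $h_m=h$ is constant and that $z(m)$ converges modulo $K(h)$ to some $c$.
Then $e^{-N(c)}h=w$, so $h$ is good. For large $m$ this contradicts the choice
of $s(m)$.
\end{proof}

\begin{lemma}\label{lem:equations}
If $h$ is good, then $\cZ_h$ is the intersection of $S$ with a closed analytic
subset of the polydisk.
\end{lemma}

\begin{proof}
Let $w=e^{-N(c)}h\in V^0$ and $K=K(h)$. Note that $K$ is also the kernel of
$\zeta\mapsto N(\zeta)w\in V^{-1}$. By \eqref{eq:lnf}, we have
$h\in\cF^0(z,s)$ if and only if $g(s)^{-1}e^{N(c-z)}w\in F^0$. This vector
lies in $w+V^{<0}$, so the condition is that
\begin{equation}\label{eq:zero}
  e^{N(c-z)}w=g(s)w .
\end{equation}
Choose a linear map $\ell\colon V\to\C^r$ which vanishes on $V^p$ for
$p\neq-1$ and satisfies $\ell(N(\zeta)w)\equiv\zeta$ modulo $K$ for all
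$\zeta$. Then $\ell(e^{N(\zeta)}w)\equiv\zeta$ as well. The map
$f(s)=\ell(g(s)w)$ is holomorphic on the polydisk, and \eqref{eq:zero} is
equivalent to the pair of conditions
\[
  e^{N(f(s))}w=g(s)w,\qquad z-c+f(s)\in K .
\]
The first is a holomorphic equation in $s$ on the whole polydisk.

For the second, use the rationality of $K$ to write $K=\ker A$ for an integer
matrix $A$ which maps $\Z^r$ onto $\Z^d$. The points over $s$ form a coset
$z+\Z^r$. One of them satisfies the second condition if and only if
$A(z-c+f(s))\in\Z^d$, that is, if and only if
\[
  \prod_{a_j>0}s_j^{a_j}=e^{2\pi i\,a\cdot(c-f(s))}\prod_{a_j<0}s_j^{-a_j}
\]
for each row $a$ of $A$. These equations too are holomorphic on the whole
polydisk.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion is local at a point of $D$, which we take as the origin of
a polydisk with $S=\Delta^{*r}\times\Delta^{n-r}$.

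Suppose first that the monodromy is unipotent. By Lemmas \ref{lem:finite} and
\ref{lem:equations}, near $0$ we have $\cZ=X-D$ for a closed analytic set $X$.
The closure of $\cZ$ is the union of the irreducible components of $X$ not
contained in $D$, and hence is analytic.

In general, the local monodromy of $\cH$ is quasi-unipotent by Borel's theorem
\cite[Lemma 4.5]{Schmid}, and hence so is that of $\cV$. For a suitable $k$,
the pullback of $\cV$ along
\[
  \pi(s)=(s_1^k,\dots,s_r^k,s_{r+1},\dots,s_n)
\]
is admissible with unipotent monodromy, and its zero locus is $\pi^{-1}\cZ$.
Since $\pi$ is finite and surjective,
$\overline{\cZ}=\pi\bigl(\overline{\pi^{-1}\cZ}\bigr)$ is analytic.

Finally, let $S$ be algebraic. By Nagata and Hironaka it has a smooth
algebraic compactification $\bar S$ with normal crossing boundary. The closure
of $\cZ$ in $\bar S$ is analytic, and therefore algebraic by GAGA. Its
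intersection with $S$ is $\cZ$. This proves Conjecture \ref{conj}, and with it
Theorem \ref{thm:BP}.
\end{proof}

\end{document}
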